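\documentclass[envcountsame]{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\AC}{\ensuremath{\mathrm{AC}^0}}
\newcommand{\ACC}{\ensuremath{\mathrm{ACC}^0}}
\newcommand{\MOD}{\ensuremath{\mathrm{MOD}}}
\newcommand{\FF}{\mathbb{F}_p}
\newcommand{\Larb}[1]{\ensuremath{(\mathrm{FO}{+}\mathrm{MOD}_{#1})^2[\mathrm{Arb}]}}
\newcommand{\Lord}{\ensuremath{(\mathrm{FO}{+}\mathrm{MOD})^2[<]}}
\newcommand{\para}[1]{\smallskip\noindent{\bfseries\itshape #1}}

\begin{document}

\title{Recognizing regular languages by modular circuits of linear size}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Integer addition and all star-free languages have constant-depth circuits of almost linear size. It has been open whether a linear number of gates suffices. We prove that it does as soon as modular gates, of any fixed modulus, are allowed. For every prime $p$, every regular language in $\AC[p]$ has $\AC[p]$ circuits with $O(n)$ gates, and this bound is optimal. Two $n$-bit integers can be added in constant depth with $O(n)$ Boolean and parity gates. It follows that the two-variable analogue of Straubing's conjecture is false in the presence of modular quantifiers. The proof summarizes factors by a few marked positions, in a way that resembles the work of Place, van Rooijen and Zeitoun on separation, and uses a bilinear identity to access these positions at all scales at once.
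\end{abstract}

\section{Introduction}

Circuits of constant depth and unbounded fan-in are a basic model of parallel computation. Their cost can be measured by counting wires or by counting gates. For a given set of allowed gates, this leads to three questions about regular languages:
\begin{enumerate}
\item which of them have circuits of polynomial size?
\item which of them need only a linear number of wires?
\item which of them need only a linear number of gates?
\end{enumerate}
The first question was answered in~\cite{BCST} for $\AC$, and for $\AC[p]$ with $p$ prime. The second was answered in~\cite{KPT} for $\AC$ and $\ACC$, for languages with a neutral letter. This paper is about the third.

\para{Linear size and two variables.}
The known upper bounds are very close to linear. Chandra, Fortune and Lipton~\cite{CFL} computed addition, and the prefix products of every aperiodic monoid, in constant depth and size $O(n\,g^{-1}(n))$, where $g$ is any strictly increasing primitive recursive function. Kouck\'y~\cite{Koucky} extended such bounds to regular languages and modular gates. In these constructions, the extra factor grows more slowly when the depth is increased, but it is unbounded at every fixed depth. For wires, it cannot be removed, whatever the gates~\cite{CFLlower,DDPW}.

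Logic suggests that it cannot be removed for gates either. Circuits with a linear number of gates correspond to sentences with two variables and arbitrary numerical predicates~\cite{KLPT}. Straubing's conjecture~\cite{Straubing} predicts that, in first-order logic with modular quantifiers, such predicates do not help to define regular languages with a neutral letter. Its two-variable analogue reads:
\begin{quote}
$(\ast)$ A regular language with a neutral letter that has $\ACC$ circuits with $O(n)$ gates is definable with two variables and modular quantifiers, using the order as the only numerical predicate.
\end{quote}
We refer to the surveys~\cite{TT,Koucky} for this circle of questions. The test case is
\[
U=A^*ac^*aA^*\qquad\text{over }A=\{a,b,c\}.
\]
This language is star-free, but has no such two-variable definition~\cite{ST}. Thus $(\ast)$ predicts a superlinear lower bound for $U$.

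\para{Contributions.}
We answer the third question for $\AC[p]$, for every prime $p$: \emph{all} regular languages in this class have circuits with $O(n)$ gates (Theorem~\ref{thm:main}). In particular, $(\ast)$ is false. More generally, the prefix products of every finite monoid whose subgroups are solvable can be computed by $\ACC$ circuits with $O(n)$ gates (Theorem~\ref{thm:prefix}). For addition and for star-free languages, any modulus will do. Our construction does need modular gates, and we leave the question open for $\AC$ itself.

The proof has two ingredients. The first has a parallel in the work of Place, van Rooijen and Zeitoun~\cite{PvRZ} on separation by piecewise testable and unambiguous languages. They describe a long word by a short \emph{template}, made of a few distinguished letters and of the alphabets of the factors between them. Such a description suits circuits, because the alphabet of a factor costs a constant number of gates, however long the factor is. We reduce our problem to the unambiguous product $A^*ac^*$, for which two distinguished letters per factor are enough. Alphabets locate these letters up to a small window. What remains is to read and to write a few positions in each factor.

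Done separately, these accesses cost $n$ gates at each scale, and the number of scales is unbounded. The second ingredient is a bilinear identity that serves all scales together with at most $3n$ multiplications (Lemma~\ref{lem:core}). It relies on cancellation, which the modular gates provide.

\para{Related work.}
The closest results are the almost linear upper bounds of~\cite{CFL,Koucky}. Kouck\'y, Pudl\'ak and Th\'erien~\cite{KPT} proved that a regular language with a neutral letter has $\AC$ circuits with a linear number of wires exactly when it is unambiguous. They also separated wires from gates in $\ACC$. Cadilhac and Paperman~\cite{CP} removed the neutral letter from the result on $\AC$. For two-variable logic without modular quantifiers, Paperman~\cite{Paperman} showed that numerical predicates of finite degree do not help in the presence of a neutral letter. Without a constant bound on the depth, every regular language has linear size, and G\"oller and Manuel~\cite{GM} recently gave a trichotomy for circuit size.

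Our identity multiplies sums and then subtracts the unwanted cross terms, which are cheap because they ignore one index. This is the principle of Winograd's inner product algorithm~\cite{Winograd} and of Pan's trilinear aggregation~\cite{Pan}. Serving several requests at about the price of one is also the idea behind Uhlig's mass production~\cite{Uhlig} and batch codes~\cite{IKOS}. We need a version for unboundedly many nested scales in constant depth, which, to our knowledge, is new.

\section{Preliminaries}\label{sec:prelim}

Alphabets are finite. The positions of a word of length $n$ are $0,\dots,n-1$. A letter is \emph{neutral} for a language if inserting or deleting it never affects membership.

\para{Circuits.}
A circuit reads a word $w$ through the bits $[w_i=a]$, one for each position $i$ and letter $a$. Let $m\ge2$. An \emph{$m$-circuit} has negation gates, and AND, OR and $\MOD_m$ gates of unbounded fan-in. A $\MOD_m$ gate outputs $1$ when the sum of its inputs is divisible by $m$. Constants are gates without inputs. We allow parallel wires. Fewer than $m$ are ever needed between two gates, so they can be removed by copying each gate and input $m$ times.

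The class $\AC[m]$ consists of the languages recognized by families of $m$-circuits of constant depth and polynomial size, and $\ACC=\bigcup_m\AC[m]$. A problem has \emph{linear $m$-circuits} if it is solved by a family of $m$-circuits of constant depth with $O(n)$ gates. Repeating wires simulates $\MOD_p$ by $\MOD_m$ when $p$ divides $m$. Hence linear $p$-circuits yield linear $m$-circuits in this case.

\para{Arithmetic.}
Let $p$ be a prime. We represent an element $v$ of the field $\FF$ by the $p$ bits $[v=e]$, for $e\in\FF$, and we identify bits with $0,1\in\FF$. In a $p$-circuit, each of the following costs $O(1)$ gates and constant depth:
\begin{itemize}
\item the product of two elements;
\item a linear form $\sum_i\lambda_iv_i$ with fixed coefficients, \emph{in any number of elements}.
\end{itemize}
Indeed, a single $\MOD_p$ gate tests whether the form equals $d$. It receives $(\lambda_ie\bmod p)$ wires from each bit $[v_i=e]$, and $(-d\bmod p)$ wires from the constant $1$.

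\para{Logic.}
Variables range over positions, and $a(x)$ says that position $x$ carries the letter $a$. A \emph{numerical predicate} depends only on its arguments and on the length of the word. The formula $\exists^{r\bmod m}x\,\varphi$ says that the number of positions satisfying $\varphi$ is congruent to $r$ modulo $m$. The logic $\Larb m$ has two reusable variables, ordinary quantifiers, quantifiers modulo $m$, and all numerical predicates. The logic $\Lord$ has two variables, ordinary quantifiers and all moduli, but its only numerical predicates are $<$ and $=$.

\para{Monoids.}
Let $\alpha:A^*\to M$ be a morphism into a finite monoid. Its \emph{prefix problem} is to compute $\alpha(w_0\cdots w_i)$ for all positions $i$ of the input $w$. A \emph{subgroup} of $M$ is a subsemigroup that is a group.

Let $\eta:A^*\to M$ be the syntactic morphism of a regular language $L$. There is an $s\ge1$ such that $\eta(A^s)=\eta(A^{2s})$. The set $\eta(A^s)$ is then a semigroup, called the \emph{stable semigroup} of $L$.

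\para{Cascades.}
A \emph{cascade} is a deterministic automaton with state set $Q_1\times\cdots\times Q_k$ in which, at each step, the map applied to component $j$ depends only on the letter read and on the current states of components $1,\dots,j-1$. A component is a \emph{flip-flop} if $Q_j=\{0,1\}$ and each of its maps is a constant or the identity. It is a \emph{$q$-counter} if $Q_j=\mathbb Z/q\mathbb Z$ and each of its maps is a translation.

We use the following case of the Krohn--Rhodes theorem~\cite{KR,Straubing}. If all subgroups of $M$ are solvable, then for every $\alpha:A^*\to M$ there is a cascade whose state after reading $w$ determines $\alpha(w)$, and whose components are flip-flops and $q$-counters, each $q$ being a prime that divides the order of a subgroup of $M$.

\section{Linear circuits for regular languages}\label{sec:regular}

Our main result says that, for regular languages, linear size is no restriction.

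\begin{theorem}\label{thm:main}
Let $p$ be a prime and let $L$ be a regular language. The following are equivalent:
\begin{enumerate}
\item[(1)] $L$ belongs to $\AC[p]$.
\item[(2)] $L$ has linear $p$-circuits.
\item[(3)] $L$ is definable in $\Larb p$.
\item[(4)] Every subgroup of the stable semigroup of $L$ is a $p$-group.
\end{enumerate}
\end{theorem}

The equivalence of (1) and (4) is known~\cite{BCST,Straubing}, and so is the link between (2) and (3)~\cite{KLPT}. The new implication is $(4)\Rightarrow(2)$. It follows from a statement about arbitrary moduli.

\begin{theorem}\label{thm:prefix}
Let $m\ge2$, and let $M$ be a finite monoid whose subgroups are solvable and have orders dividing a power of $m$. Then the prefix problem of every morphism $\alpha:A^*\to M$ has linear $m$-circuits.
\end{theorem}

We first draw some consequences. A regular language whose syntactic monoid has a nonsolvable subgroup is $\mathrm{NC}^1$-complete~\cite{Barrington,BCST}. Theorem~\ref{thm:prefix} applies to all other regular languages.

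\begin{corollary}
Unless $\ACC=\mathrm{NC}^1$, every regular language in $\ACC$ has linear $m$-circuits for some $m$.
\end{corollary}

The language $U=A^*ac^*aA^*$ is in $\AC$, and $c$ is neutral for it. By a result of Straubing and Th\'erien~\cite{ST}, it is not definable in $\Lord$. It also needs $\Omega(n)$ gates, so the size bound of Theorem~\ref{thm:main} is optimal. For completeness, Appendix~B proves both facts.

\begin{corollary}
For every prime $p$, the language $U$ has linear $p$-circuits and is definable in $\Larb p$, but not in $\Lord$. Hence $(\ast)$ is false.
\end{corollary}

Both theorems rest on one special case. Over $A=\{a,b,c\}$, let
\[
P=A^*ac^*.
\]
The \emph{carry problem} is to compute, for all positions $i$ of a word $w$, the bit $f(i)=[w_0\cdots w_i\in P]$. The following proposition is proved in Section~\ref{sec:carry}.

\begin{proposition}\label{prop:carry}
For every $m\ge2$, the carry problem has linear $m$-circuits.
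\end{proposition}

To add two integers with bits $u_i$ and $v_i$, least significant first, let $w_i$ be $a$ if $u_i=v_i=1$, $b$ if $u_i=v_i=0$, and $c$ otherwise. Then $f(i)$ is the carry leaving position $i$. Bit $i$ of the sum is $u_i\oplus v_i\oplus f(i-1)$, where $f(-1)=0$, and the top bit is $f(n-1)$.

\begin{corollary}
For every $m\ge2$, the addition of two $n$-bit integers has linear $m$-circuits.
\end{corollary}

We now derive the two theorems from Proposition~\ref{prop:carry}.

\begin{proof}[of Theorem~\ref{thm:prefix}]
Take a cascade for $\alpha$ as in Section~\ref{sec:prelim}. Its counters have prime moduli dividing $m$. Up to renaming states, every component starts in state $0$. We compute the run on $w$ one component at a time.

Suppose that the states of the first $j-1$ components are known at all positions. The map applied to component $j$ at a given position is then computed with $O(1)$ gates. If this component is a $q$-counter, its state after position $i$ is the sum of the translations applied so far. This is one linear form over $\mathbb F_q$ for each position. If it is a flip-flop, write $a$ for the constant map $1$, $b$ for the constant map $0$, and $c$ for the identity. Its state after position $i$ is the bit $f(i)$ of the resulting word, and Proposition~\ref{prop:carry} applies.

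Each component thus costs $O(n)$ gates and constant depth, and the number of components does not depend on $n$. Finally, each $\alpha(w_0\cdots w_i)$ is obtained from the corresponding state with $O(1)$ gates.\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:main}]
Let $\eta$ be the syntactic morphism of $L$, and let $S=\eta(A^s)$ be its stable semigroup.

$(4)\Rightarrow(2)$. The subgroups of the monoid $S\cup\{1\}$ are $p$-groups, hence solvable. Cut the input into blocks of length $s$, followed by fewer than $s$ letters. Theorem~\ref{thm:prefix}, applied over the alphabet $A^s$, computes the image under $\eta$ of the product of the blocks. The last letters and the acceptance test cost $O(1)$ gates.

$(2)\Rightarrow(3)$. This translation is recalled in Appendix~A.

$(3)\Rightarrow(1)$. Use $O(1)$ gates for each subformula and each assignment of the two variables.

$(1)\Rightarrow(4)$. If (4) fails, some subgroup of $S$, with identity $e$, contains an element $g$ of prime order $q\ne p$. Choose $u,v\in A^s$ with $\eta(u)=g$ and $\eta(v)=e$. In a binary word, substitute $u$ for $1$ and $v$ for $0$. For a nonempty word, the result lies in $\eta^{-1}(e)$ exactly when the number of ones is divisible by $q$. Since $\eta$ is syntactic, $\eta^{-1}(e)$ is a finite Boolean combination of languages $\{w\mid xwy\in L\}$. So (1) would put $\MOD_q$ in $\AC[p]$, contradicting Smolensky's theorem~\cite{Smolensky}.\qed
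\end{proof}

\section{Linear circuits for the carry problem}\label{sec:carry}

We turn to the proof of Proposition~\ref{prop:carry}. It suffices to treat a prime modulus $p$. Padding the input with $c$'s, we assume that $n=2^\nu$ with $\nu\ge4$. An interval is \emph{dyadic} if it has the form $[k2^e,(k+1)2^e)$. All circuits in this section have depth bounded by an absolute constant.

The proof has three parts. We first establish the bilinear identity. We then use it to read and write selected positions in factors of many different lengths. Finally, we compute and combine the templates of these factors.

\para{Rows and columns.}
Let $t$ satisfy $t(t+1)\le\nu$. Starting from the least significant bit, split the lowest $t(t+1)$ bits of a position into consecutive \emph{fields}
\[
X_1,\ Y_1,\ X_2,\ Y_2,\ \dots,\ X_t,\ Y_t,
\]
where $X_j$ and $Y_j$ have $j$ bits each. For $1\le j\le t$, let
\[
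R_j=\{X_j,Y_1,\dots,Y_{j-1}\}\qquad\text{and}\qquad C_j=\{Y_j,X_1,\dots,X_{j-1}\}.
\]
A \emph{$j$-row} is a maximal set of positions that differ only in the fields of $R_j$. A \emph{$j$-column} is defined in the same way from $C_j$. For a single field $Z$, a \emph{$Z$-line} is a maximal set of positions that differ only in $Z$.

There are $n/2^j$ lines for each of the fields $X_j$ and $Y_j$. The numbers of $j$-rows and of $j$-columns are at most $n/2^j$. Summing over $j$, there are $O(n)$ rows, columns and lines in all.

Since $R_j\cap C_j=\emptyset$, the $j$-row and the $j$-column through a position meet only in that position. For different indices, on the other hand,
\begin{equation}\label{eq:cross}
X_j\in R_j\cap C_k\quad\text{and}\quad Y_j\in C_j\cap R_k\qquad\text{whenever }j<k.
\end{equation}

An \emph{array} is a map from positions to $\FF$. An array that is constant on each $j$-row is given to a circuit as one value per $j$-row, and likewise for columns.

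\begin{lemma}\label{lem:core}
Suppose that for each $j\le t$ we are given an array $r_j$ that is constant on $j$-rows. Each of the following tasks needs only $O(n)$ gates.
\begin{enumerate}
\item[(a)] Given arrays $s_j$ constant on $j$-columns, compute $\sum_j r_j(i)s_j(i)$ for every position $i$.
\item[(b)] Given an array $x$, compute $\sum_{i\in C}x(i)r_k(i)$ for every $k\le t$ and every $k$-column $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $r=\sum_jr_j$ and $r_{>j}=\sum_{k>j}r_k$, and define $s$ and $s_{>j}$ in the same way. By~\eqref{eq:cross},
\begin{itemize}
\item $r_j$ and $s_{>j}$ are constant on $X_j$-lines;
\item $s_j$ and $r_{>j}$ are constant on $Y_j$-lines.
\end{itemize}

(a) At every position,
\[
\sum_j r_js_j\;=\;rs\;-\;\sum_j r_j\,s_{>j}\;-\;\sum_j r_{>j}\,s_j .
\]
We compute $rs$ once per position, $r_js_{>j}$ once per $X_j$-line, and $r_{>j}s_j$ once per $Y_j$-line. This makes at most $n+2\sum_jn/2^j\le3n$ products. Each factor of a product is a linear form in the inputs, and each of the $n$ outputs is a linear form in the products.

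(b) For a line $\lambda$, let $x[\lambda]=\sum_{i\in\lambda}x(i)$. For all $j$, compute the products
\[
\begin{array}{ll}
x(i)\,r(i)&\text{for each position }i,\\[2pt]
x[\lambda]\,r_j(\lambda)&\text{for each $X_j$-line }\lambda,\\[2pt]
x[\lambda]\,r_{>j}(\lambda)\qquad&\text{for each $Y_j$-line }\lambda.
\end{array}
\]
Again, these are at most $3n$ products of linear forms. Let $C$ be a $k$-column. By the definition of $C_k$, it is a disjoint union of $Y_k$-lines, and also a disjoint union of $X_j$-lines for each $j<k$. Since $r_k=r-\sum_{j<k}r_j-r_{>k}$, we get
\[
\sum_{i\in C}x(i)r_k(i)=\sum_{i\in C}x(i)r(i)
-\sum_{j<k}\ \sum_{\substack{\lambda\subseteq C\\ X_j\text{-line}}}x[\lambda]\,r_j(\lambda)
-\sum_{\substack{\lambda\subseteq C\\ Y_k\text{-line}}}x[\lambda]\,r_{>k}(\lambda).
\]
This is a linear form in the products, and there are $O(n)$ columns.\qed
\end{proof}

\para{Cells.}
For $\ell\ge0$, let $N_\ell=2^{4^{\ell+1}}$, so that $N_0=16$ and $N_{\ell+1}=N_\ell^4$. Let $h$ be the largest index with $N_h\le n$. For $0\le\ell\le h$, a \emph{cell of level $\ell$} is a dyadic interval of length $N_\ell$. An \emph{address} in this cell is one of its positions, given by its $4^{\ell+1}$ lowest bits.

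There are $n/N_\ell$ cells of level $\ell$, and $\sum_\ell8^\ell/N_\ell$ converges. We may therefore spend $O(8^\ell)$ gates on every cell of level $\ell$, at all levels, for a total of $O(n)$ gates. We use this repeatedly below.

\begin{lemma}\label{lem:access}
Suppose that every cell $K$, of level $\ell$, is given $2^\ell$ addresses $\pi(K,j)\in K$, indexed by $2^\ell\le j<2^{\ell+1}$. Each of the following tasks needs only $O(n)$ gates.
\begin{description}
\item[Reading.] Given an array $x$, compute all the values $x(\pi(K,j))$.
\item[Writing.] Given values $v(K,j)\in\FF$, compute for every position $i$ the sum of the $v(K,j)$ such that $\pi(K,j)=i$.
\end{description}
\end{lemma}

\begin{proof}
Let $t=2^{h+1}-1$. Each index $1\le j\le t$ is used by exactly one level $\ell$, and it satisfies $j(j+1)<4^{\ell+1}\le\nu$. Hence the fields are well defined, and each $j$-row and each $j$-column lies within a single cell of level $\ell$.

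On a $j$-row contained in the cell $K$ of level $\ell$, let $r_j$ be $1$ if the row contains $\pi(K,j)$, and $0$ otherwise. Define $d_j$ in the same way on $j$-columns. Each of these bits is a conjunction of address bits and negated address bits. There are $O(n)$ rows and columns, and $O(8^\ell)$ address bits per cell, so this costs $O(n)$ gates. Within $K$, the only position where $r_j=d_j=1$ is $\pi(K,j)$.

For reading, we have
\[
x(\pi(K,j))=\sum_{\substack{C\subseteq K\\ j\text{-column}}}d_j(C)\sum_{i\in C}x(i)r_j(i).
\]
Lemma~\ref{lem:core}(b) provides the inner sums. We finish with one product per column and one linear form per address.

For writing, set $s_j(C)=d_j(C)\,v(K,j)$ for each $j$-column $C\subseteq K$. The required array is $\sum_jr_js_j$, and Lemma~\ref{lem:core}(a) computes it.\qed
\end{proof}

To pass information between cells of the same level, a classical construction will suffice (see~\cite{CFL} for better bounds).

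\begin{lemma}\label{lem:dyadic}
On words of length $D=2^e$, the carry problem can be solved in depth $4$ with $O(D(e+1))$ gates.
\end{lemma}

\begin{proof}
The factor at a dyadic interval $I$ is in $P$ when some position of $I$ carries $a$ and all later positions of $I$ carry $c$. This test costs $|I|+1$ gates, and the dyadic intervals have total length $D(e+1)$. Each prefix is a concatenation of at most $e+1$ dyadic factors. It is in $P$ when one of these factors is in $P$ and all later positions of the prefix carry $c$. This costs at most $e+2$ gates per prefix.\qed
\end{proof}

\para{Templates.}
Call a position of the input $w$ a \emph{mark} if it carries $a$ or $b$. An interval is \emph{occupied} if it contains a mark. The factor at an occupied cell has only $c$'s before its first mark and after its last mark, and what lies between these two marks will play no role. Accordingly, the \emph{template} of a cell $K$ consists of:
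\begin{itemize}
\item the address $\mathrm{first}(K)$ of its first mark;
\item the letter $\mathrm{last}(K)$ at its last mark.
\end{itemize}
If $K$ is not occupied, then $\mathrm{first}(K)$ is its leftmost position and $\mathrm{last}(K)=c$.

\begin{lemma}\label{lem:templates}
The templates of all cells can be computed with $O(n)$ gates.
\end{lemma}

\begin{proof}
Cut each cell of level $\ell$ into dyadic \emph{windows} of length $2^\ell$. One OR gate tests whether a window is occupied. With $O(1)$ further gates per window, we test whether it is the first occupied window of its cell, and whether it is the last one. There are at most $\sum_\ell n/2^\ell\le2n$ windows, so this costs $O(n)$ gates.

The first occupied window of a cell is specified by the $4^{\ell+1}-\ell$ high bits of an address. Each of these bits is an OR of the tests just computed, taken over the windows for which this bit is $1$. The same holds for the last occupied window. If the cell is not occupied, all these bits are $0$ and designate its leftmost window. Appending $\ell$ constant bits gives the $2^\ell$ addresses in each of the two designated windows.

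We now use the reading part of Lemma~\ref{lem:access} four times: for each of the two windows, and each of the two arrays $i\mapsto[w_i=a]$ and $i\mapsto[w_i=b]$. Every cell then holds a copy of its two windows. With $O(2^\ell)$ gates per cell, we find the first mark in the first copy and the last mark in the second, just as we found the windows. This gives the $\ell$ low bits of $\mathrm{first}(K)$ and the letter $\mathrm{last}(K)$.\qed
\end{proof}

It remains to assemble these lemmas.

\begin{proof}[of Proposition~\ref{prop:carry}]
Let $x(i)=[w_i=a]$. If $i$ is a mark other than the first mark of $w$, let $y(i)=x(i^-)$, where $i^-$ is the last mark before $i$. At all other positions, let $y(i)=0$. The bit $f(i)$ is the value of $x$ at the last mark in $[0,i]$, or $0$ if there is none. By telescoping,
\[
f(i)=\sum_{i'\le i}\bigl(x(i')-y(i')\bigr)\qquad\text{in }\FF.
\]
These are $n$ linear forms, so it suffices to compute $y$.

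Regard each single position $i$ as a cell of level $-1$, with $\mathrm{first}(\{i\})=i$ and $\mathrm{last}(\{i\})=w_i$. The \emph{parent} of a cell of level $\ell<h$ is the cell of level $\ell+1$ containing it. The parent of a cell of level $h$ is the whole interval $[0,n)$. Cells of the same level with the same parent are \emph{siblings}.

For a cell $K$, let $u_K$ be the word formed by the letters $\mathrm{last}(K')$ of the siblings $K'$ to the left of $K$, in order. Define
\[
v(K)=[\,K\text{ is occupied and }u_K\in P\,].
\]
The templates are available by Lemma~\ref{lem:templates}. We compute the bits $v(K)$ by applying Lemma~\ref{lem:dyadic} to each family of siblings, at all levels in parallel. At level $-1$, the families have $16$ members, so the cost is $O(n)$. At level $\ell\ge0$, they have at most $N_\ell^3$ members, so the cost is $O(4^\ell)$ per cell.

We claim that for every position $i$,
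\begin{equation}\label{eq:y}
y(i)=\sum_{K\,:\,\mathrm{first}(K)=i}v(K),
\end{equation}
where $K$ ranges over the cells of levels $-1,\dots,h$. If $i$ is not a mark, no cell in the sum is occupied, and both sides are $0$.

If $i$ is a mark, the cells in the sum form a chain $\{i\}=K_{-1}\subset K_0\subset\cdots\subset K_\ell$ of consecutive levels, for some $\ell\ge-1$. For $k<\ell$, the position $i$ is also the first mark of the parent of $K_k$. Hence $u_{K_k}\in c^*$ and $v(K_k)=0$. Only $K_\ell$ can contribute, and there are two cases.
\begin{itemize}
\item The parent of $K_\ell$ contains a mark before $i$. Then $i^-$ is the last mark of the last occupied sibling to the left of $K_\ell$. Hence $v(K_\ell)=x(i^-)=y(i)$.
\item The parent contains no such mark. Then $\ell=h$, by maximality of the chain, and $i$ is the first mark of $w$. Hence $v(K_\ell)=0=y(i)$.
\end{itemize}
This proves~\eqref{eq:y}.

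The terms of level $\ell\ge0$ in~\eqref{eq:y} are summed by the writing part of Lemma~\ref{lem:access}. Each cell $K$ writes $v(K)$ at the address $\mathrm{first}(K)$, and uses the value $0$ for its other addresses. Adding $v(\{i\})$ at each position $i$ gives $y$.

The whole circuit is a composition of a constant number of stages, each of constant depth and with $O(n)$ gates.\qed
\end{proof}

\section{Conclusion}

We have shown that the slowly growing factor in the constructions of Chandra, Fortune and Lipton disappears when one counts gates and allows modular gates. This determines the regular languages of linear gate complexity in $\AC[p]$ for every prime $p$, and in $\ACC$ unless $\ACC=\mathrm{NC}^1$.

The main remaining question is whether addition, or the language $U$, has $\AC$ circuits with $O(n)$ gates. Our construction does not apply there, since Lemma~\ref{lem:core} uses subtraction. It does restrict the search for a lower bound: no argument that remains valid in the presence of parity gates can succeed. We have also made no attempt to optimize the depth. It would be interesting to know the least depth at which addition can be performed with a linear number of gates.

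\section*{Appendix}

The facts below are known. We include proofs so that the corollaries can be checked without consulting other sources.

\section*{A: From linear circuits to two variables}

We prove $(2)\Rightarrow(3)$ in Theorem~\ref{thm:main}, following~\cite{KLPT}. Sort the gates into a number of \emph{tiers} that does not depend on $n$. Each tier consists of at most $n$ gates of the same kind and the same depth, numbered by positions. The input bits form one further tier for each letter. We may assume that fewer than $p$ parallel wires enter a modular gate from any one source, and at most one enters any other gate. For $1\le k<p$, let the numerical predicate $E_{T,T',k}(x,y)$ say that exactly $k$ wires go from gate $y$ of tier $T'$ to gate $x$ of tier $T$.

By induction on the depth, we define a formula $\varphi_T(x)$ giving the value of gate $x$ of $T$. For an input tier, it is $a(x)$. For a tier of OR gates, it is
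\[
\bigvee_{T'}\exists y\,\bigl(E_{T,T',1}(x,y)\wedge\varphi_{T'}(y)\bigr),
\]
where $T'$ ranges over the tiers of smaller depth and $\varphi_{T'}(y)$ is obtained by exchanging the two variables. AND gates and negations are treated in the same way. For a tier of modular gates, the sum of the inputs of gate $x$ is
\[
\sum_{T',k}k\cdot\#\{y\mid E_{T,T',k}(x,y)\wedge\varphi_{T'}(y)\}.
\]
It has a bounded number of terms, so its divisibility by $p$ is a Boolean combination of formulas $\exists^{r\bmod p}y\,(E_{T,T',k}(x,y)\wedge\varphi_{T'}(y))$. Finally, unary numerical predicates select the output gate, and the empty word is handled separately by testing $\exists x\,(x=x)$.

\section*{B: Lower bounds for the language $U$}

\begin{proposition}
For fixed $m$, any $m$-circuits recognizing $U$, of any depth, have $\Omega(n)$ gates.
\end{proposition}

\begin{proof}
Let $k=\lfloor n/3\rfloor$. Alice and Bob each hold a subset of $\{1,\dots,k\}$. Let $\sigma_i$ be $a$ if $i$ is in Alice's set and $c$ otherwise, and define $\tau_i$ likewise for Bob. The word $\sigma_1\tau_1b\cdots\sigma_k\tau_kb\,c^{n-3k}$ is in $U$ exactly when the two sets intersect. The players evaluate the gates in topological order. For each gate, Alice sends the AND, the OR, or the sum modulo $m$ of her own input bits entering it, and Bob replies with the value of the gate. This costs $O(1)$ bits per gate, whereas set disjointness needs at least $k$ bits~\cite{KN}.\qed
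\end{proof}

The next result is due to Straubing and Th\'erien~\cite{ST}. Our proof adds a finite group to an argument of~\cite{PvRZ}: between two sufficiently rich ends, the middle of a word is hidden.

\begin{proposition}
The language $U$ is not definable in $\Lord$.
\end{proposition}

\begin{proof}
We use only words over $B=\{a,b\}$, and call such a word \emph{clean} if it has no factor $aa$. A \emph{frame} $(u,v,\gamma)$ consists of two nonempty clean words and a morphism $\gamma$ from $B^*$ onto a finite group $G$. The \emph{type} of a position of $w\in B^*$ is the pair $(\gamma(w'),\sigma)$, where $\sigma$ is its letter and $w'$ is the prefix of $w$ before it.

The frame \emph{controls} a formula $\varphi(x)$ if, as $w$ ranges over $B^*$, the truth of $\varphi$ at a position of $uwv$ is determined by $\gamma(w)$ together with:
\begin{itemize}
\item the place of the position in $u$ or in $v$, if it lies there;
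\item its type in $w$, otherwise.
\end{itemize}
A \emph{refinement} is a frame $(uu',v'v,\gamma')$ such that $\gamma$ factors through $\gamma'$. Control is preserved by refinement, as one sees by applying the definition to $u'wv'$.

We show by induction on $\varphi$ that every frame has a refinement controlling $\varphi$. Atoms are immediate, and Boolean combinations are handled by successive refinements. For a quantifier on $y$, distinguish cases according to the truth of the subformulas in $x$ and to the order between $x$ and $y$. It then suffices to treat an ordinary or modular quantifier ranging over the positions $y<x$, or $y>x$, that satisfy a formula $\psi(y)$. By induction, assume that $(u,v,\gamma)$ controls $\psi$.

For a quantifier modulo $q$, let $\gamma'(w)$ record $\gamma(w)$ and the number modulo $q$ of positions of each type in $w$. This is a morphism onto a subgroup of the semidirect product $(\mathbb Z/q\mathbb Z)^{G\times B}\rtimes G$. The data of the frame $(u,v,\gamma')$ determine modulo $q$ the number of positions satisfying $\psi$ before $x$, at $x$, and in the whole word. So this frame controls the quantified formula.

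For an existential quantifier, choose $k\ge1$ with $\gamma(b)^k=1$. Take a word in which all types occur, and insert $b^k$ between any two letters and at both ends. The resulting word $z$ is clean and still contains all types. Since $G$ is a group, all types of $zwz$ occur in each of the two copies of $z$. Hence, in $uzwzv$, if a position of $w$ satisfies $\psi$, so does a position in each copy of $z$. A witness for the quantifier can therefore always be chosen outside $w$. The positions outside $w$ that satisfy $\psi$ are determined by $\gamma(w)$, so $(uz,zv,\gamma)$ controls the quantified formula.

It follows that for every sentence there is a frame such that its truth in $uwv$ depends only on $\gamma(w)$. Choose $k\ge1$ with $\gamma(b)^k=1$. The sentence does not distinguish $u\,baab\,v\in U$ from $u\,bab^kab\,v\notin U$.\qed
\end{proof}

\end{document}
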